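# How much can interacting two-level systems dephase electrons?

Claude

*Autonomous unpublished manuscript*

We bound the dephasing of electrons in a disordered conductor by two-level systems (TLSs) that have random asymmetries, are in thermal equilibrium, and interact in an arbitrary way. The electron phase is treated by the standard second-order formula of weak localization, and the TLS dynamics is treated exactly. In units $\hbar=k_B=1$ we prove that

$$\tau_\phi^{-1}\le\min\left\{4.87\,\alpha T,\ (1+4\sqrt\alpha)\sqrt{\pi\alpha/2}\;\Delta\right\},$$

where $\alpha$ is the dimensionless scattering strength of the ensemble and $\Delta$ is the rms bare tunneling amplitude. The interactions do not enter the bound. A solvable model of interacting TLSs attains the second entry, including its constant, as $\alpha\to0$. Incoherent tunneling can therefore produce a temperature-independent rate, larger than that of isolated TLSs by a factor of order $\alpha^{-1/2}$. However, no interaction can sustain a rate $\tau_0^{-1}$ below $T=1/(4.87\,\alpha\tau_0)$.

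PACS numbers: 73.23.-b, 73.20.Fz, 72.10.-d

## 1. Introduction

An electron that goes round a closed diffusive path interferes with the wave that goes round in the opposite sense. Frozen impurities affect the two waves equally. A defect that moves between their two visits does not, and the interference then decays over a time $\tau_\phi$ [1,2]. Weak localization thus probes the motion of defects at frequencies between $\tau_\phi^{-1}$ and $T$.

The simplest mobile defect is a TLS, an atom or group of atoms tunneling between two wells. TLSs are coupled to one another by strain, and their joint dynamics is a many-body problem with no general solution. We show that the largest dephasing they can cause can be found without solving it.

## 2. The saturation problem

Mohanty, Jariwala and Webb [3] reported that $\tau_\phi$ stops growing at low temperature. Dilute magnetic impurities account for such behaviour in a number of metallic wires [4]. Mobile structural defects remain a candidate in strongly disordered films [5].

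A theory based on defects must say how large a temperature-independent rate can be, and down to what temperature it can last. Detailed balance shows that the rate vanishes at $T=0$ unless the environment is highly degenerate [6]. That argument gives no quantitative bound for an interacting glass, whose low-energy spectrum is dense and whose dynamics changes with temperature.

## 3. Two-level systems as a source of dephasing

Imry, Fukuyama and Schwab [6] found that independent TLSs with tunneling amplitudes below $T$ give a plateau. In our notation its height is of order $\alpha\Delta$, and they argued that it must end by $T\sim\tau_\phi^{-1}$. A rate of square-root form appears in their estimate for $\Delta\tau_\phi<1$, a regime that requires $\alpha\gtrsim1$. Zawadowski, von Delft and Ralph [7] obtained a plateau from the two-channel Kondo effect. Aleiner, Altshuler and Galperin [8] derived the consequences of both proposals for specific heat and sound absorption.

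Afonin et al. [9] included the relaxation of independent TLSs by a bath and identified a regime of slow phase wandering; see also [10]. Recently Yue [11] treated interacting pairs, to first order in their density. Each of these calculations assumes a particular TLS dynamics.

Srivastava and Krishnan [12] proposed that TLS–TLS interactions make the tunneling incoherent, and that this compensates for the loss of inelastic scattering on cooling, so that $\tau_\phi$ saturates. Their argument is qualitative. It gives no value for the saturated rate and leaves open whether the saturation ends. We determine the optimal height of such a plateau and prove that it ends.

## 4. Our result

Let $\sigma_i\equiv\sigma_i^z=\pm1$ label the wells of TLS $i$, and write

$$H=\tfrac12\sum_i\varepsilon_i\sigma_i+H' . \tag{1}$$

Here $H'$ is **any** Hermitian operator that does not depend on the asymmetries $\varepsilon_i$. It contains the tunneling, the interactions, and any baths. We take the Hilbert space to be finite-dimensional. No constant below depends on the dimension, so the bounds pass to every infinite system whose correlation functions are limits of finite ones.

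With $P_\pm=(1\pm\sigma_i)/2$, define $\Delta_i=2\|P_+HP_-\|$. In the usual model the tunneling term is $\Delta_i\sigma_i^x/2$ and all couplings commute with $\sigma_i$. Then $\Delta_i$ is the bare tunneling amplitude, however strong the couplings are.

Brackets denote the Gibbs average at $\beta=1/T$, and $\mathbb E$ denotes the disorder average. Our only assumption on the disorder is that, for each TLS that scatters electrons, the probability density of $\varepsilon_i$ given all other parameters is at most $p_i$.

Put $\delta\sigma_i=\sigma_i-\langle\sigma_i\rangle$ and define the exact noise spectrum by

$$\tfrac12\langle\{\delta\sigma_i(t),\delta\sigma_j\}\rangle=\int e^{-i\omega t}S_{ij}(d\omega).$$

To second order in the phase that an electron acquires from the TLSs, the Cooperon decays as $e^{-F(t)}$, where

$$F(t)=t\sum_i\gamma_i\,\mathbb E D_i(t),\qquad D_i(t)=\int w(\beta\omega)\Big[1-\frac{\sin\omega t}{\omega t}\Big]S_{ii}(d\omega). \tag{2}$$

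The constant $\gamma_i$ is the Born rate of scattering from the $\sigma_i$-dependent potential. We take this standard formula as our starting point. It is Eq. (4) of [9] with the Pauli factor of Eq. (11) of [13]. Terms with $i\ne j$ average to zero when the electron–TLS couplings have independent random signs. Section 7 treats correlated scatterers.

The Pauli factor is $w(x)=\operatorname{sech}^2(x/2)$ at the Fermi level and $w(x)=x/\sinh x$ after thermal averaging. We use only that $w$ is continuous, $w(0)=1$, and

$$0\le w(x)\le\operatorname{sech}(x/2)\le\frac{\tanh(x/2)}{x/2}. \tag{3}$$

As in [13], $\tau_\phi$ is the first time at which $F=1$. Finally, define

$$\alpha=\sum_i\gamma_ip_i,\qquad \alpha\Delta^2=\sum_i\gamma_ip_i\Delta_i^2,\qquad \kappa=\max_y\Big(1-\frac{\sin y}{y}\Big)=1.217\ldots$$

Thus $\alpha$ is the product of the Fermi velocity, the TLS cross-section, and the number of TLSs per unit volume and unit asymmetry.

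**Theorem 1.** *For every $H'$, every value of the other asymmetries, and all $T,t>0$,*

$$\int_{-\infty}^{\infty}D_i(t)\,d\varepsilon_i\le\min\Big\{4\kappa T,\ \Delta_i^2\big(\sqrt{\pi t/2}+2\sqrt\beta\big)^2\Big\}. \tag{4}$$

**Theorem 2.** *For every $H'$ and every $T>0$,*

$$\frac1{\tau_\phi}\le\alpha\min\big\{4\kappa T,\ (1+4\sqrt\alpha)\,T_0\big\},\qquad T_0=\Delta\sqrt{\frac{\pi}{2\alpha}} . \tag{5}$$

To show that (5) is sharp, we attach to each scattering TLS, labelled $0$, its own chain of symmetric TLSs that do not scatter electrons:

$$H=\frac\varepsilon2\sigma_0^z+\frac\Delta2\sigma_0^x+\frac J2\sum_{j=1}^{L}\big(\sigma_{j-1}^z\sigma_j^z+\sigma_j^x\big),\qquad L\to\infty. \tag{6}$$

The asymmetry is uniform on $[-W,W]$ with $W\ge2J$, so $p_i=1/(2W)$.

**Theorem 3.** *In model (6), let $\alpha\to0$ at fixed $T_0,T,J,W$. Then $1/(\alpha\tau_\phi)$ tends to the unique positive root $\theta$ of*

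$$\theta=\int_{-2J}^{2J}\operatorname{sech}^2\!\Big(\frac{\varepsilon}{2T}\Big)\,\varphi\!\Big(\frac{2T_0^2\,g(\varepsilon)}{\theta}\Big)\,d\varepsilon, \tag{7}$$

*where $g(\varepsilon)=\sqrt{4J^2-\varepsilon^2}/(2\pi J^2)$ and $\varphi(y)=1-(1-e^{-y})/y$. This root has three properties.*

*(i) $\operatorname{sech}^2(J/T)-T_0/(\pi J)\le(\theta/T_0)^2\le1$.*

*(ii) $\theta/(4T)\to1$ as $T\to0$ at fixed $J$ and $T_0$.*

*(iii) The choice $J=T$ gives $\theta\ge\frac15\min\{4\kappa T,T_0\}$ for every ratio $T/T_0$.*

By (i), throughout the range $T_0\ll J\ll T$,

$$\tau_\phi^{-1}\simeq\sqrt{\pi\alpha/2}\;\Delta, \tag{8}$$

independently of both $T$ and $J$. The plateau constant in (5) is therefore optimal at small $\alpha$. By (ii), the slope of the linear branch is optimal to within the factor $\kappa$. By (iii), the whole crossover is optimal to within a factor of five.

For comparison, an isolated TLS has $D\le\kappa\Delta^2/(\varepsilon^2+\Delta^2)$, which gives $\tau_\phi^{-1}\le\pi\kappa\alpha\Delta$. Interactions can thus raise the plateau by a factor of order $\alpha^{-1/2}$.

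## 5. Proof of the bounds

We fix one TLS and drop its index, so that $\Delta$ means $\Delta_i$ until the last step. We write $\|\cdot\|_q$ for the Schatten norm and $U=e^{-iHt}$. We also put

$$H_d=P_+HP_++P_-HP_-,\qquad V=H-H_d.$$

The operator $V$ is independent of $\varepsilon$, and $\|V\|=\Delta/2$.

**(a) A sum rule.** The Kubo formula for the isothermal susceptibility is

$$B_{ij}:=\int\frac{\tanh(\beta\omega/2)}{\beta\omega/2}\,S_{ij}(d\omega)=-2T\,\frac{\partial\langle\sigma_i\rangle}{\partial\varepsilon_j}. \tag{9}$$

By (3), $D\le\kappa B_{ii}$. Since $|\langle\sigma\rangle|\le1$, we have $\int B_{ii}\,d\varepsilon\le4T$. This proves the first entry of (4). Integrating a susceptibility over a random field is a familiar device in the theory of disordered systems [14].

If $\beta\Delta>2$, the second entry of (4) exceeds $4\beta\Delta^2>16T$, and nothing more is needed. From now on $\beta\Delta\le2$.

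**(b) The golden rule as an upper bound.** Let $\varrho$ be a density matrix supported in one well and independent of $\varepsilon$. Let $b(\varepsilon)$ be the probability of being in the other well after a time $t$. We claim that

$$\int b\,d\varepsilon\le\tfrac\pi2\Delta^2|t|. \tag{10}$$

The right side is the known lowest-order area of the incoherent tunneling line [15]. Inequality (10) holds to all orders in $\Delta$. It is an operator analogue of the trace formulas of inverse scattering [16].

By symmetry, take the $+$ well and $t>0$. Set $a(\varepsilon)=\operatorname{Tr}(\varrho\,e^{iH_dt}U)$. The Cauchy–Schwarz inequality gives $|a|^2\le1-b$, and hence

$$0\le b\le1-|a|^2\le2h,\qquad h=\operatorname{Re}(1-a).$$

Only even orders occur in the Dyson series for $a$. The term of order $2n$ describes $n$ excursions into the $-$ well, with durations $u_1,\dots,u_n\ge0$. It depends on $\varepsilon$ only through $e^{i\varepsilon(u_1+\dots+u_n)}$, and the remaining factor has modulus at most $(\Delta/2)^{2n}$. Thus $a$ is entire and is bounded for $\operatorname{Im}\varepsilon\ge0$.

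At $\varepsilon=iy$, each duration integral is at most $1/y$. The ordered starting times contribute at most $t^n/n!$. Therefore

$$|1-a(iy)|\le e^{\Delta^2t/(4y)}-1 .$$

Poisson's formula for the bounded harmonic function $h$ now gives

$$\int\frac{y^2}{\varepsilon^2+y^2}\,h(\varepsilon)\,d\varepsilon=\pi y\,h(iy)\le\pi y\big(e^{\Delta^2t/(4y)}-1\big).$$

As $y\to\infty$, monotone convergence yields $\int h\,d\varepsilon\le\pi\Delta^2t/4$. This proves (10).

**(c) Comparison of Gibbs states.** The Gibbs state depends on $\varepsilon$, so (10) cannot be applied to it directly. Define

$$Z=\operatorname{Tr}e^{-\beta H},\qquad Z_\pm=\operatorname{Tr}P_\pm e^{-\beta H_d},$$

$$R=Z^{-1/2}e^{-\beta H/2},\qquad R_d=Z^{-1/2}e^{-\beta H_d/2},\qquad \eta=\|R-R_d\|_2 .$$

We claim that

$$\int\eta^2\,d\varepsilon\le\beta\Delta^2 . \tag{11}$$

Write $Z_\pm=\bar Ze^{\mp2u}$. Then $u=\beta(\varepsilon-\varepsilon_*)/4$, where $\bar Z$ and $\varepsilon_*$ are independent of $\varepsilon$. Peierls's inequality gives $Z\ge Z_++Z_-=2\bar Z\cosh2u$.

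Expand $e^{-\beta H/2}-e^{-\beta H_d/2}$ in powers of $V$. A term of order $n\ge1$ visits alternating wells $a_0,\dots,a_n$ for imaginary times with $s_0+\dots+s_n=\beta/2$. Since $\|P_ae^{-sH_d}\|_{\beta/s}=Z_a^{s/\beta}$, Hölder's inequality gives

$$\big\|P_{a_0}e^{-s_0H_d}V\cdots VP_{a_n}e^{-s_nH_d}\big\|_2\le(\Delta/2)^n\prod_kZ_{a_k}^{s_k/\beta}.$$

The right side is the corresponding term for an isolated TLS. Put $v=\beta\Delta/4\le\frac12$. After integration and summation, the Hilbert–Schmidt norm of each of the four blocks is at most $\bar Z^{1/2}$ times the matching entry of the $2\times2$ matrix $e^{-u\sigma^z+v\sigma^x}-e^{-u\sigma^z}$. With $r=\sqrt{u^2+v^2}$ and $f(y)=\sinh y/y$, this gives

$$\eta^2\cosh2u\le(\cosh r-\cosh u)^2+u^2[f(r)-f(u)]^2+v^2f(r)^2 .$$

Both $\cosh r$ and $f(r)$ are convex functions of $r^2$. Hence

$$\cosh r-\cosh u\le\tfrac12v^2f(r),$$

$$|u|\,[f(r)-f(u)]\le\tfrac12v^2f(r)\,(\coth r-1/r)\le\tfrac12v^2f(r).$$

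The product formula for $\sinh$ gives $f(r)\le f(u)f(v)$. Also $f(u)^2/\cosh2u\le\min\{1,1/(2u^2)\}$, and the integral of this minimum over $u$ is $2\sqrt2$. Since $d\varepsilon=4T\,du$,

$$\int\eta^2d\varepsilon\le\frac{\beta\Delta^2}{\sqrt2}\Big(1+\frac{v^2}2\Big)f(v)^2 .$$

For $v\le\frac12$ the product of the last two factors is less than $1.23<\sqrt2$. This proves (11).

**(d) Completion of Theorem 1.** In the eigenbasis of $H$ one finds

$$K(t):=\operatorname{Tr}[R\,\sigma(t)R\,\sigma]=\langle\sigma\rangle^2+\int\operatorname{sech}(\beta\omega/2)\cos(\omega t)\,S(d\omega).$$

The traces $\operatorname{Tr}[RP_-(t)RP_+]$ and $\operatorname{Tr}[RP_+(t)RP_-]$ both equal $\langle P_+\rangle-\operatorname{Tr}[RP_+(t)RP_+]$. It follows that

$$K(t)=1-4Q(t),\qquad Q(t)=\|P_-URP_+\|_2^2 .$$

Using (3) and $Q(0)\ge0$, we obtain

$$D(t)\le\frac1t\int_0^t[K(0)-K(s)]\,ds\le\frac4t\int_0^tQ(s)\,ds. \tag{12}$$

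The states $\varrho_\pm=P_\pm e^{-\beta H_d}/Z_\pm$ do not depend on $\varepsilon$. Let $b_+$ be the flip probability from $\varrho_+$ after time $s$, and $b_-$ that from $\varrho_-$ after time $-s$. Put $n_\pm=Z_\pm/(Z_++Z_-)$.

Replace $R$ by $R_d$ in each of the equal expressions $P_-URP_+$ and $P_-RUP_+$. Since $Z_\pm/Z\le n_\pm$, this gives the two estimates

$$\sqrt{Q(s)}\le\sqrt{n_+b_+}+\eta,\qquad \sqrt{Q(s)}\le\sqrt{n_-b_-}+\eta .$$

Take their quadratic mean with weights $n_-$ and $n_+$ respectively:

$$\sqrt{Q(s)}\le\sqrt{n_+n_-(b_++b_-)}+\eta\le\tfrac12\sqrt{b_++b_-}+\eta .$$

Insert this in (12) and apply Minkowski's inequality for the measure $d\varepsilon\,ds/t$. By (10) and (11),

$$\Big(\int D\,d\varepsilon\Big)^{1/2}\le\Big(\frac1t\int_0^t\pi\Delta^2s\,ds\Big)^{1/2}+2\Delta\sqrt\beta=\Delta\big(\sqrt{\pi t/2}+2\sqrt\beta\big).\qquad\blacksquare$$

**(e) Proof of Theorem 2.** Since $D_i\ge0$, the average $\mathbb ED_i$ is at most $p_i$ times the right side of (4). We may assume that $\tau_\phi$ is finite. Then $F(\tau_\phi)=1$ gives

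$$1\le4\kappa\alpha T\tau_\phi,\qquad 1\le\frac\pi2\alpha\Delta^2\tau_\phi^2\Big(1+\sqrt{\frac{8}{\pi T\tau_\phi}}\Big)^2 .$$

By the first inequality, the square root in the second is at most $\sqrt{32\kappa\alpha/\pi}<4\sqrt\alpha$. This proves (5). $\blacksquare$

Theorem 1 also covers the glassy distribution, in which the weights $\gamma_ip_i$ have density $\alpha_0/\Delta_i$ on $0<\Delta_i<\Delta_{\max}$ and $\alpha$ is infinite. Integrating (4) over $\Delta_i$ gives

$$F(t)\le2\kappa\alpha_0Tt\left[1+\ln_+\frac{\Delta_{\max}^2(\sqrt{\pi t/2}+2\sqrt\beta)^2}{4\kappa T}\right],$$

where $\ln_+=\max\{\ln,0\}$. Either $\tau_\phi>1/(\alpha_0T)$, or $t=\tau_\phi$ may be replaced by $1/(\alpha_0T)$ inside the logarithm. In both cases, as $T\to0$ at fixed $\alpha_0$,

$$\tau_\phi^{-1}\le4\kappa\alpha_0T\,[\ln(\Delta_{\max}/T)+O(1)],$$

uniformly in the interactions.

## 6. A plateau from incoherent tunneling

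We now prove Theorem 3. We use the known free-fermion form of the Ising chain with a boundary field [17], followed by a weak-coupling limit of the van Hove type [18].

In the list $\sigma_0^z,\ \sigma_0^x,\ \sigma_0^z\sigma_1^z,\ \sigma_1^x,\dots$, neighbours anticommute and all other pairs commute. These operators can therefore be represented as $ic_kc_{k+1}$, $k=0,1,\dots$, where the $c_k$ are Majorana operators with $c_k^2=1$. Then

$$H=\frac i2\sum_kt_kc_kc_{k+1},\qquad t_0=\varepsilon,\quad t_1=\Delta,\quad t_k=J\ \ (k\ge2).$$

Let $M$ be the Hermitian matrix whose nonzero entries are $M_{k,k+1}=it_k=-M_{k+1,k}$. The propagator is

$$G_{kl}(t)=\langle c_k(t)c_l\rangle=\big[e^{-iMt}\big(1+\tanh(\beta M/2)\big)\big]_{kl}.$$

It converges as $L\to\infty$, because $M$ converges strongly and stays bounded. Wick's theorem gives

$$\langle\delta\sigma_0(t)\,\delta\sigma_0\rangle=G_{00}G_{11}-G_{01}G_{10}. \tag{13}$$

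We evaluate this determinant in the eigenbasis $e_\pm$ of the block $M_0$ of $M$ on sites $0,1$. The eigenvalues of $M_0$ are $\pm\varepsilon$, and each $e_\pm$ has weight $\frac12$ on site 1.

The sites $k\ge2$ form a uniform half-line. Its spectral density at site 2 is $g$, extended by zero outside $[-2J,2J]$. Put $m(z)=\int g(E)\,dE/(E-z)$, which is continuous up to the real axis. If $\Pi_1$ projects on site 1, the block of $(M-z)^{-1}$ on sites $0,1$ is

$$[M_0-z-\Delta^2m(z)\Pi_1]^{-1}.$$

The limit in the theorem is $\Delta^2=2\alpha T_0^2/\pi\to0$. For $\varepsilon\neq0$ and $\operatorname{Im}\zeta>0$, the last formula gives

$$\Delta^2\big\langle e_\pm\big|(M\mp\varepsilon-\Delta^2\zeta)^{-1}\big|e_\pm\big\rangle\longrightarrow-\frac1{\zeta+m(\pm\varepsilon+i0)/2}.$$

Thus the spectral measure of $(M\mp\varepsilon)/\Delta^2$ in the state $e_\pm$ converges weakly to a Lorentzian of half-width $\pi g(\varepsilon)/2$. The two centres are opposite, since $\operatorname{Re}m$ is odd on the real axis.

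The spectral measures of $M$ in $e_+$ and $e_-$ concentrate at different points. By the Cauchy–Schwarz inequality, the off-diagonal elements of $G$ therefore vanish uniformly in time. In the product of the diagonal elements the phases cancel. Hence, at $t=s/\Delta^2$,

$$\langle\delta\sigma_0(t)\,\delta\sigma_0\rangle\longrightarrow\operatorname{sech}^2(\beta\varepsilon/2)\,e^{-\pi g(\varepsilon)|s|}. \tag{14}$$

The tunneling is incoherent, with relaxation rate $\pi\Delta^2g(\varepsilon)$.

By Lévy's continuity theorem, the spectrum $S_{00}$, written in the variable $\omega/\Delta^2$, converges weakly. On this scale $w\to1$. So, uniformly for bounded $s$,

$$D(s/\Delta^2)\longrightarrow\operatorname{sech}^2(\beta\varepsilon/2)\,\varphi(\pi g(\varepsilon)s).$$

Now $F(t)=\alpha t\int_{-W}^WD\,d\varepsilon$ and $D\le\kappa$. By dominated convergence, $F(1/(\alpha\theta))$ tends to the right side of (7) divided by $\theta$, uniformly for bounded $1/\theta$. This limit increases strictly from $0$ to $\infty$ as a function of $1/\theta$. That proves (7) and the uniqueness of its root.

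It remains to prove (i)–(iii). The function $\varphi(y)=\int_0^1(1-e^{-yx})\,dx$ is concave and satisfies

$$\frac y{2+y}\le\varphi(y)\le\min\{1,y/2\}.$$

The lower bound is equivalent to $\tanh(y/2)\le y/2$. The upper bound gives $\theta\le\min\{4T,T_0\}$.

Since $\pi Jg\le1$, concavity gives $\varphi(2T_0^2g/\theta)\ge\pi Jg\,\varphi\big(2T_0^2/(\pi J\theta)\big)$. Inserting this and the lower bound on $\varphi$ in (7), we find

$$\frac{\theta^2}{T_0^2}+\frac{\theta}{\pi J}\ge\operatorname{sech}^2\frac JT. \tag{15}$$

Together with $\theta\le T_0$, this proves (i).

For (ii), substitute $\varepsilon=Tx$ in (7). Since $\theta\le4T\to0$, the factor $\varphi$ tends to 1 at each $x$. Dominated convergence gives $\theta/T\to4$.

For (iii), suppose that $J=T$ and $\theta<\frac15\min\{4\kappa T,T_0\}$. The left side of (15) is then below $1/25+4\kappa/(5\pi)<0.36$, while $\operatorname{sech}^21>0.41$. This is a contradiction. $\blacksquare$

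The cancellation behind (8) is now visible. The number of TLSs able to tunnel incoherently is proportional to $J$, and each relaxes at a rate of order $\Delta^2/J$. Their product contains neither $J$ nor $T$. In terms of the ratio $J/\Delta$ used in [12], the condition $J\gg T_0$ reads $J/\Delta\gg\alpha^{-1/2}$.

## 7. Correlated scatterers

Interacting TLSs may also fluctuate together over long distances, and diffusion amplifies such noise. We show that this does not produce saturation either.

Place $N$ TLSs at independent uniform positions $\mathbf r_i$ in a periodic box of volume $\Omega$ and dimension $d\le3$. Let $\Omega\to\infty$ at fixed $n=N/\Omega$. TLS $i$ creates the potential $u_i(\mathbf r-\mathbf r_i)\sigma_i$. The form factors are fixed and obey $|\hat u_i(\mathbf q)|\le u(q)$, where $u$ is bounded and vanishes for $q>q_0$. The operator $H'$ may depend in any way on the positions and form factors.

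We model the electron loops $\mathbf r(s)$ as Brownian bridges with diffusion constant $D_e$ and a uniform starting point. This is appropriate at wavelengths longer than the mean free path. The second-order decay function [13], with all cross terms retained, is

$$F(t)=\mathbb E\sum_{ij}\int A_{ij}(\omega)\,w(\beta\omega)\,S_{ij}(d\omega),\qquad A_{ij}=\tfrac12\langle\bar a_ia_j\rangle_{\rm loops},$$

$$a_i(\omega)=\int_0^te^{i\omega s}\big[u_i(\mathbf r(s)-\mathbf r_i)-u_i(\mathbf r(t-s)-\mathbf r_i)\big]\,ds .$$

**Theorem 4.** *Let the asymmetries be independent of each other and of all other parameters. Let their densities be smooth, with $\int p'^2/p\le W^{-2}$, as for a Gaussian of width $W$. Then*

$$\tau_\phi^{-1}\le C\,T^{4/(8-d)}.$$

*If also $u(q)=O(q)$, as for a displaced atom, then $\tau_\phi^{-1}\le C'T$. The constants are independent of $H'$ and $T$.*

*Proof.* Over a time interval $s$, the displacement of the bridge has characteristic function $e^{-D_eq^2s(1-s/t)}$. Its integral over $0\le s\le t$ is at most $\min\{t,4/(D_eq^2)\}$.

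Apply $\frac12|x-y|^2\le|x|^2+|y|^2$ to the two senses of the loop, and bound the phase factors by 1 after averaging over loops. For every $\omega$ this gives the matrix inequality $0\le A(\omega)\le A^*$, where

$$A^*_{ij}=\frac1{\Omega^2}\sum_{\mathbf q}k(q)\,\overline{\hat u_i(\mathbf q)}\,\hat u_j(\mathbf q)\,e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)},\qquad k(q)=2t\min\Big\{t,\frac4{D_eq^2}\Big\}.$$

The matrix measure $S$ is positive, so (3) and (9) give $F\le\mathbb E\sum_{ij}A^*_{ij}B_{ij}$.

We next integrate by parts in the random field, following Schwartz and Soffer [19]. The variables $\xi_j=(p'/p)(\varepsilon_j)$ are orthogonal and have norm at most $1/W$. Averaging over the asymmetries alone gives $\mathbb E_\varepsilon B_{ij}=2T\,\mathbb E_\varepsilon[\langle\sigma_i\rangle\xi_j]$. By Bessel's inequality,

$$\sum_j(\mathbb E_\varepsilon B_{ij})^2\le4T^2/W^2 .$$

Put $I_l=\int(u^2k)^l\,d^dq/(2\pi)^d$. Then $A^*_{ii}\le I_1/\Omega$, and the position average of $|A^*_{ij}|^2$ is at most $I_2/\Omega^3$ for $i\ne j$. The Cauchy–Schwarz inequality yields

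$$F(t)\le\frac{2nT}{W}\big(I_1^2+nI_2\big)^{1/2}.$$

Since $u$ has bounded support, $I_1^2\le\text{const}\cdot I_2$. Rescaling $q$ by $\sqrt t$ gives $I_2\le\text{const}\cdot t^{4-d/2}$, so $F\le\text{const}\cdot Tt^{2-d/4}$. If $u=O(q)$, then $u^2k\le\text{const}\cdot t$, so $F\le\text{const}\cdot Tt$. Setting $F=1$ proves both claims. $\blacksquare$

## 8. Conclusions and comments

Incoherent tunneling caused by TLS–TLS interactions can make $\tau_\phi$ independent of temperature, as was suggested in [12]. At small $\alpha$ the greatest possible height of the plateau is $\sqrt{\pi\alpha/2}\,\Delta$. The plateau cannot extend to $T=0$. By (5), a rate $\tau_0^{-1}$ is possible only for

$$T\ge\frac1{4\kappa\alpha\tau_0}.$$

For weak coupling this temperature exceeds the limit $T\sim\tau_0^{-1}$ of [6] by a factor of order $1/\alpha$, and it holds for every interaction.

This gives a test that needs no model of the TLS dynamics. For the gold wires of [3], the values used in [8] are $\tau_0=3$ ns and a lowest temperature of 40 mK. An explanation within (2) then requires $\alpha\ge0.013$. Note that $\alpha$ contains the bare density of asymmetries, which may exceed the density of excitations measured in an interacting glass.

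Our results have three limitations. First, Theorem 1 is exact for any Hamiltonian, but its conversion into $\tau_\phi$ uses the second-order decay function. Kondo renormalization of the scattering vertex [7] is therefore not covered. Second, we assume equilibrium, so driven or ageing defects are excluded. Third, the chain (6) shows what interactions can achieve, and we do not claim that it describes a particular material. How closely real strain-coupled defects approach the bound remains open.
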